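\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{cite,microtype,hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\title{A Short Proof of the Non-Biplanarity\\ of Kleetope Blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Eppstein showed that applying the Kleetope operation three times to a large
maximal planar graph yields a graph whose 2-blowup has neither a biplanar
drawing nor a drawing with split thickness two. We give a short proof,
consisting of one counting lemma and a parity argument on four triangles. It
also shows that two applications of the operation are enough. For split
thickness, this number cannot be lowered.

\renewcommand\and{$\cdot$ }
\keywords{Biplanar graphs \and Split thickness \and Blowups \and Kleetopes.}
\end{abstract}

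\section{Introduction}

Is the 2-blowup of every planar graph a union of two planar graphs?
Gethner~\cite{Get18} conjectured that it is, and Eppstein~\cite{Epp24} found
counterexamples among the iterated Kleetopes. Here we give a simpler proof of
his theorem, which needs one iteration fewer.

\subsection{Definitions and preliminaries}
\label{sec:prelim}

All graphs are finite and simple. Our notation follows~\cite{Epp24}.

\paragraph{Triangulations} are maximal planar graphs with at least four
vertices, embedded in the plane. We need only their elementary properties (see,
for instance, \cite[Chapter~4]{Die17}). A triangulation with $n$ vertices has
$3n-6$ edges and minimum degree at least three, and its $2n-4$ faces are
bounded by distinct triangles. Every plane graph with at least four vertices,
connected or not, can be completed to a triangulation by adding edges.

\paragraph{Kleetopes} arise by subdividing faces. The Kleetope $KG$ of an
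$n$-vertex triangulation $G$ has one new vertex inside each face of $G$, joined
to the three corners of that face. It is a triangulation with $3n-4$ vertices,
so we may go on to form $K^2G=K(KG)$ and $K^3G=K^2(KG)$.

\paragraph{Blowups} replace vertices by independent sets. The 2-blowup $2H$ of
a graph $H$ has two vertices $v_0,v_1$ for each vertex $v$ of $H$, and four
edges $u_iv_j$, with $i,j\in\{0,1\}$, for each edge $uv$ of $H$.

\paragraph{Split drawings} is our short name for drawings with split thickness
two~\cite{EppEtAl18}. A split drawing of a graph $X$ is a plane graph whose
vertices are two \emph{images} of each vertex of $X$, and whose edges are, for
each edge $pq$ of $X$, a single edge from an image of $p$ to an image of $q$.
Images may be isolated, so it makes no difference whether we ask for exactly
two or at most two. A graph is \emph{biplanar} if its edges can be partitioned
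between two planar subgraphs. Drawing these side by side gives a split drawing.
Hence a graph with no split drawing is not biplanar.

\subsection{New results}

Let $G$ be a maximal planar graph with $n$ vertices. Eppstein's
theorem~\cite[Theorem~1]{Epp24} states that $2K^3G$ is not biplanar when
$n\ge49$, and has no split drawing when $n\ge73$. We prove:
\begin{itemize}
\item The smaller graph $2K^2G$ already has no split drawing when $n\ge75$.
\item Consequently, both of Eppstein's conclusions about $2K^3G$ hold for all
$n\ge27$.
\end{itemize}

The only earlier proof that we know is the one in~\cite{Epp24}. It finds a
vertex whose four images are surrounded by triangles, and bounds the number of
edges that these triangles share. A case analysis through three successive
Kleetopes then brings this number down from two to one to zero, and a separate
lemma rules out zero.

We keep several ideas from that proof: the use of iterated Kleetopes, the
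restriction of a drawing to an earlier Kleetope, the edge count that leaves at
most $72$ exceptional vertices, and the pairing of the surrounding triangles.
Our last step is a parity form of the observation
behind~\cite[Lemma~3]{Epp24}, that four edge-disjoint triangles of an
octahedron meet pairwise. The main simplification is that shared edges need not
be tracked at all. It is enough to know that the four triangles are
\emph{distinct}. This determines their labels up to symmetry, and the labels
give a contradiction in the very next Kleetope. We obtain the triangles from a
degree count after completing the drawing to a triangulation, a standard device
in work on biplanarity~\cite{Tut63,Sze26}. The proof assumes no result
of~\cite{Epp24}.

\section{Iterated Kleetopes}

Let $D$ be a split drawing of $2H$. The four \emph{images} of a vertex $v$ of
$H$ are the images of $v_0$ and $v_1$. They are pairwise non-adjacent, so each
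triangle of $D$ is labeled $a_ib_jc_k$ for three distinct vertices $a,b,c$ of
$H$. Since no edge of $2H$ is drawn twice, distinct triangles have distinct
labels, and we name triangles by their labels.

\begin{definition}
A degree-three vertex $t$ of $H$ is \emph{regular} in $D$ if the neighborhoods
of its four images are four distinct triangles of $D$. We call these triangles
\emph{links}: two are links of $t_0$, and two are links of $t_1$.
\end{definition}

If the neighbors of a regular vertex $t$ are $a,b,c$, then the two links of
$t_0$ together account for all six neighbors of $t_0$ in $2H$. They are
therefore \emph{complementary}, that is, of the form $a_ib_jc_k$ and
$a_{1-i}b_{1-j}c_{1-k}$. The same holds for $t_1$.

\begin{lemma}
\label{lem:regular}
Let $H$ be a triangulation and let $D$ be a split drawing of $2H$. Then all but
at most $72$ of the degree-three vertices of $H$ are regular in $D$.
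\end{lemma}

\begin{proof}
If $H$ has $N$ vertices, then $D$ has $4N$ vertices and $12N-24$ edges.
Complete $D$ to a triangulation $T$. As $T$ has $12N-6$ edges, this adds $18$
edges. For each added edge, mark the four vertices of the two faces of $T$ that
contain it. At most $72$ vertices are marked, so it suffices to show that a
degree-three vertex $t$ of $H$ with no marked image is regular.

The faces of $T$ around the images of $t$ use only edges of $D$. In particular,
these four images are pairwise non-adjacent in $T$, and their degrees sum to
$12$. Each has degree at least three, hence exactly three, and so its neighbors
form a triangle of $D$. Deleting the four images from $T$ leaves a
triangulation in which these triangles bound four different faces. Thus the
triangles are distinct.
\qed
\end{proof}

\begin{theorem}
\label{thm:main}
If $G$ is a maximal planar graph with $n\ge75$ vertices, then $2K^2G$ has no
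split drawing.
\end{theorem}

\begin{proof}
Suppose that $D$ is such a drawing, and let $D'$ be the split drawing of $2KG$
that it induces. Each face of $G$ has four vertices of $K^2G$ in its interior:
one of degree three in $KG$, and three of degree three in $K^2G$. Apply
\cref{lem:regular} to $D'$ and to $D$. Since $G$ has $2n-4>72+72$ faces, there
is a face $abc$ for which the first of these vertices, $w$, is regular in $D'$
and the other three are regular in $D$.

By exchanging the names of the two copies of $a$, $b$, or $c$, we may assume
that the links of $w_0$ in $D'$ are $a_0b_0c_0$ and $a_1b_1c_1$. The links of
$w_1$ form a different complementary pair, so one of them has exactly one
subscript equal to~$1$. By the symmetry among $a,b,c$, we may assume that the
links are
\[
  w_0:\quad a_0b_0c_0,\ \ a_1b_1c_1,
  \qquad\qquad
  w_1:\quad a_1b_0c_0,\ \ a_0b_1c_1 .
\]
Any triangle of $D$ of the form $w_ia_jb_k$ lies in $D'$, and is therefore one
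of
\[
  w_0a_0b_0,\qquad w_0a_1b_1,\qquad w_1a_1b_0,\qquad w_1a_0b_1 .
\]
Each of these has an even sum of subscripts, so no two are complementary. But
the vertex $x$ of $K^2G$ inside the face $wab$ of $KG$ is regular in $D$, and
the links of $x_0$ are two complementary triangles of this form. This is a
contradiction.
\qed
\end{proof}

Eppstein's theorem follows, with a smaller threshold in both of its parts.

\begin{corollary}
If $G$ is a maximal planar graph with $n\ge27$ vertices, then $2K^3G$ has
neither a biplanar drawing nor a drawing with split thickness two.
\end{corollary}

\begin{proof}
Apply \cref{thm:main} to $KG$, which has $3n-4\ge77$ vertices. It shows that
$2K^3G$ has no split drawing, and hence no biplanar drawing.
\qed
\end{proof}

\Cref{thm:main} becomes false if $K^2G$ is replaced by $KG$, however large the
threshold. Indeed, Eppstein~\cite[Theorem~3]{Epp24} constructs a split drawing
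of $2KG$ whenever the vertices of the dual of the triangulation $G$ can be
partitioned into two induced paths. Every bipyramid has this property. Its dual
is a prism, with cycles $p_1\dots p_m$ and $q_1\dots q_m$ and edges $p_iq_i$,
and we may take the paths $q_1p_1p_2\dots p_{m-1}$ and
$p_mq_mq_{m-1}\dots q_2$.

\section{Conclusions}

Two Kleetope iterations turn every large triangulation into a counterexample to
Gethner's conjecture. In a split drawing of the blowup, Euler's formula would
force almost all of the added vertices to be regular, while parity forces an
exception inside every original face. The argument suggests two questions:
\begin{itemize}
\item Is there a triangulation $G$ for which $2KG$ is not biplanar?
\item We have not optimized the constants. What is the least threshold for
which \cref{thm:main} holds?
\end{itemize}

\end{document}
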